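\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability for shear-thinning films]{A short proof of existence and stability for a shear-thinning thin film with moving contact line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnann, Lienstromberg, and Nik recently constructed global strong solutions near a linear profile for the power-law thin-film equation with flow-behavior exponent $\alpha>2$ and nonzero contact angle. They also obtained weighted bounds, decay rates, and control of the contact-line velocity. We give a short proof of these results. The weighted estimates are read off from Taylor's formula on intervals of a suitable length. The nonlinearity is then bounded with a single integration by parts. A fixed-point argument for the forcing term of a convex gradient flow yields a solution for unit time, and the capillary energy makes it global. The argument also reaches endpoint weights that were previously excluded.
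\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $\alpha>2$ and $g(z):=|z|^{\alpha-1}z$. In the lubrication regime, the height $h(t,y)$ of a film of power-law fluid that does not slip on its substrate obeys
\begin{subequations}\label{free}
\begin{align}
h_t+\big(h^{\alpha+2}g(h_{yyy})\big)_y&=0 &&\text{for } y>Y_0(t),\\
h=0,\qquad h_y=1,\qquad h^{\alpha+1}g(h_{yyy})&=\dot Y_0 &&\text{at } y=Y_0(t).
\end{align}
\end{subequations}
The wedge $h=\max\{y,0\}$ is a steady state. For a Newtonian fluid without slip, motion of the contact line $Y_0$ costs infinite dissipation \cite{HS}, and shear thinning has been proposed as a way out \cite{WS}. Gnann, Lienstromberg, and Nik \cite{GLN} proved that small perturbations of the wedge give rise to global strong solutions of \eqref{free} with square-integrable contact-line velocity. The purpose of this note is to reprove their results by a simpler argument.

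\subsection{Transformation onto a fixed domain}
We work in the variables of \cite[\S1]{GLN}. Define $Y$ by $h(t,Y(t,x))=x$, set $u:=Y_x^{-2}-1=h_y^2-1$, and absorb a factor $2^{\alpha-1}$ into the time variable. Writing primes for derivatives in $x$ and
\begin{equation}\label{def-w}
w:=x^{\alpha+2}g(u''),\qquad W:=(1+u)^{\frac\alpha2}w,
\end{equation}
problem \eqref{free} becomes
\begin{equation}\label{eq-W}
\partial_tu+(1+u)^{\frac32}W''=0\quad\text{for } t,x>0,\qquad u=0\quad\text{at } x=0.
\end{equation}
Equivalently,
\begin{equation}\label{eq-u}
\partial_tu+w''=N(u),\qquad\text{where}\quad N(u):=w''-(1+u)^{\frac32}W''.
\end{equation}
This is the nonlinearity $N$ of \cite{GLN}. The mean horizontal velocity of the fluid is $V:=W/(2x)$, and its value at $x=0$ is the velocity of the contact line.

\subsection{Heuristics: the three ingredients}
The natural quantities for \eqref{eq-u} are
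\begin{equation}\label{def-ABD}
A:=\int_0^\infty u^2\,\d x,\qquad
B:=\int_0^\infty x^{\alpha+2}|u''|^{\alpha+1}\,\d x,\qquad
D:=\int_0^\infty (w'')^2\,\d x.
\end{equation}
By rescaling $u$ and $x$, we can give any two of them the value $1$. After that, both $u$ and $w$ are controlled pointwise by Taylor's formula on the interval $[x,x+\ell]$ with $\ell=x^{2(\alpha+2)/(5\alpha+3)}$.

Next, $N(u)$ is made up of the products $uw''$, $u''w$, $(u')^2w$, and $u'w'$. The first three are easy to bound in $L^2$. The delicate one is $u'w'$, and it reduces to the others through the identity
\begin{equation}\label{key}
(u'w')^2=\big((u')^2ww'\big)'-\big((u')^2w\big)\,w''-2\,(u''w)\,(u'w').
\end{equation}

Finally, we test \eqref{eq-W} with $u(1+u)^{-3/2}$ rather than with $u$. This gives the exact dissipation law for the capillary energy $\int(h_y-1)^2\,\d y$. It has no error term, so no estimate of $\int N(u)u\,\d x$ is needed.

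\section{Main results and discussion}

\subsection{Main results}
We use the constants
\[
p:=\alpha+1,\quad \gamma:=\frac{\alpha-1}{\alpha},\quad \rho:=\frac{\alpha-1}{\alpha+1},\quad \sigma:=\frac{\alpha+2}{5\alpha+3},\quad s_j:=(2j+1)\sigma-j.
\]
Since $\alpha>2$, they satisfy
\begin{equation}\label{order}
\tfrac15<\sigma<\tfrac13\qquad\text{and}\qquad -\gamma<s_2<-\rho<s_1<0<s_0.
\end{equation}
For a function $v$ of $x>0$, we define $w$, $W$, $N$, $A$, $B$, $D$ by \eqref{def-w}, \eqref{eq-u}, and \eqref{def-ABD} with $v$ in place of $u$, and we put $E:=A+B$. With the weight $\omega(x):=x^{(\alpha+2)/p}=x^{1+1/p}$, we have
\begin{equation}\label{B-dual}
B=\|\omega v''\|_p^p=\|w/\omega\|_{p/\alpha}^{p/\alpha}=\int_0^\infty wv''\,\d x.
\end{equation}
The function spaces are
\[
U_\alpha:=\{v\in L^2(0,\infty): B(v)<\infty,\ v(0+)=0\},\qquad V_\alpha:=\{v\in U_\alpha: D(v)<\infty\},
\]
and $U_\alpha$ carries the norm $\|v\|_2+\|\omega v''\|_p$. If $v\in V_\alpha$, then $w\in C^1([0,\infty))$, and we define $c=c(v)$ by $w'(0)=g((1-\alpha)c/\alpha^2)$. Lastly, set
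\[
[v]_{j,s}:=\sup_{x>0}x^{j+s}|\partial_x^jv(x)|,\qquad
\delta_s:=\begin{cases}1&\text{if } s<-\gamma,\\ 0&\text{if } s\ge-\gamma.\end{cases}
\]

\begin{theorem}[Existence, a-priori bounds, and decay]\label{th-ex}
Let $\alpha>2$. There is $\eps_0>0$ such that every $u_0\in U_\alpha$ with $E_0:=E(u_0)\le\eps_0$ is the initial value of a function
\[
u\in C^0([0,\infty);U_\alpha)\cap C^{\frac12}([0,\infty);L^2(0,\infty))
\]
with $|u|\le\frac12$ that solves \eqref{eq-u} almost everywhere and has the following properties.
\begin{enumerate}[(i)]
\item It satisfies
\begin{equation}\label{apriori}
\sup_{t\ge0}E(u)+\int_0^\infty\big(\|\partial_tu\|_2^2+B(u)+D(u)\big)\,\d t\lesssim E_0.
\end{equation}
\item For $j\in\{0,1\}$ and $-\rho\le s\le s_j$,
\begin{equation}\label{embed-U}
\Big(\sup_{t\ge0}\,[u]_{j,s}\Big)^{\frac{3\alpha-1}{\alpha+(\alpha-1)s}}\lesssim E_0.
\end{equation}
\item For $j\in\{0,1,2\}$ and $-1+\frac1{2\alpha}\le s<-\rho$, with $s\le s_2$ if $j=2$,
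\begin{equation}\label{embed-V}
\int_0^\infty\big[u-\delta_s\,c(u)\,x^\gamma\big]_{j,s}^{\frac{3\alpha-1}{1-\alpha-ps}}\,\d t\lesssim E_0.
\end{equation}
\item For $j$ and $s$ as in \textup{(ii)}, and as $t\to\infty$,
\begin{equation}\label{decay}
B(u(t))=o(t^{-1})\qquad\text{and}\qquad [u(t)]_{j,s}=o\big(t^{\frac{2s-1}{3\alpha-1}}\big).
\end{equation}
\end{enumerate}
The implicit constants in \eqref{apriori}--\eqref{embed-V} depend only on $\alpha$ and $s$.
\end{theorem}

\begin{theorem}[Velocity estimate]\label{th-vel}
For this solution, $V(t,\cdot)$ is bounded and continuous on $[0,\infty)$ for almost every $t$, and
\[
\int_0^\infty\sup_{x\ge0}|V(t,x)|^2\,\d t\lesssim E_0.
\]
\end{theorem}

\subsection{Discussion}
These are Theorems~2.1 and~2.2 of \cite{GLN}, where the weights are written as $x^\beta$ with $\beta=j+s$. In that notation, \eqref{embed-U} and \eqref{embed-V} cover the following ranges, with exponent $(3\alpha-1)/d$:
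\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l}
\text{estimate}&j&\text{range}&d\\ \hline
\eqref{embed-U}&0&\beta_1\in\big[\frac{1-\alpha}{\alpha+1},\frac{\alpha+2}{5\alpha+3}\big]&(\alpha-1)(\beta_1+1)+1\\
\eqref{embed-U}&1&\beta_2\in\big[\frac{2}{\alpha+1},\frac{3(\alpha+2)}{5\alpha+3}\big]&(\alpha-1)\beta_2+1\\
\eqref{embed-V}&0&\beta_1'\in\big[\frac{1-2\alpha}{2\alpha},\frac{1-\alpha}{\alpha+1}\big)&1-\alpha-(\alpha+1)\beta_1'\\
\eqref{embed-V}&1&\beta_2'\in\big[\frac1{2\alpha},\frac2{\alpha+1}\big)&2-(\alpha+1)\beta_2'\\
\eqref{embed-V}&2&\beta_3\in\big[\frac{2\alpha+1}{2\alpha},\frac{5(\alpha+2)}{5\alpha+3}\big]&\alpha+3-(\alpha+1)\beta_3
\end{array}
\]
The right endpoints for $\beta_1$ and $\beta_2$ are excluded in \cite{GLN}. The last row requires a comment.

\begin{remark}[A misprint]
The range printed in \cite[Theorem~2.1]{GLN} is $\beta_3\in[\frac{1-2\alpha}{2\alpha},\frac{1-\alpha}{\alpha+1}]$. The proof there relies on \cite[Lemma~3.12]{GLN}, whose range is $[\frac{2\alpha+1}{2\alpha},\frac{4\alpha+7}{2(2\alpha+1)}]$. The latter is evidently the intended one, and it is contained in ours.

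In the printed range the estimate is false for any constant independent of $u_0$. Indeed, its exponent is then $q\le\frac{3\alpha-1}{2\alpha+2}<2$. Choose $\phi,\zeta\in C_c^\infty((0,\infty))$ with $\int\zeta\phi''\,\d x=1$ and $\int\zeta x^{\gamma-2}\,\d x=0$, and let $u_0=\mu\phi$ with $\mu>0$ small. Any $u$ obeying \eqref{apriori} has $\|u(t)-u_0\|_2\le C\mu t^{1/2}$. Hence $\int\zeta\,(u-cx^\gamma)''\,\d x=\int\zeta''u\,\d x\ge\mu/2$ on a time interval independent of $\mu$. The left-hand side of the estimate is therefore at least a multiple of $\mu^q$, whereas $E_0=O(\mu^2)$.
\end{remark}

To our knowledge, \cite{GLN} contains the only earlier proof of these theorems. It rests on sixteen approximation and interpolation lemmas, two nonlinear estimates, and a time discretization whose limit is identified by Minty's method. We use none of its results, but we owe to it the functional setting and the form of the inequalities in Lemmas~\ref{lem-U} and~\ref{lem-V} and Proposition~\ref{prop-N}. The way in which continuity in time and decay are deduced from the chain rule for $B$ is also taken from there. What is new is the derivation of those inequalities, in particular the use of \eqref{key}, and the way the solution is constructed.

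The general techniques are classical. Estimating on intervals of adapted length is a standard route to interpolation inequalities, cf.~\cite{Ni}. A fixed-point argument for the forcing term in the weak topology is the method of \^Otani \cite{Ot} for nonmonotone perturbations of gradient flows. His theory asks for compact sublevel sets, which we do not have on the half-line, so we prove the required continuity directly. The capillary energy is the usual Lyapunov functional for thin films. It underlies the weak solutions for power-law fluids in \cite{AG}; see \cite{GJL} for the associated gradient-flow structure. For Newtonian films in partial wetting, stability was obtained by energy methods in \cite{Es} for the wedge and in \cite{MMT} for droplets.

Beyond elementary analysis, we quote two textbook results: the Schauder--Tychonoff theorem, and the solvability of convex gradient flows with a \emph{prescribed} forcing term (Theorem~\ref{th-brezis}).

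\subsection{Outlook}
As in \cite{GLN}, uniqueness is left open. The essential use of $\alpha>2$ is in Proposition~\ref{prop-N}, where $x^{-1/\alpha}$ must be square-integrable near the contact line.

\subsection{Conventions}
The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $\alpha$ and, where it occurs, on $s$. The norm of $L^q(0,\infty)$ is $\|\cdot\|_q$.

\subsection{Outline}
The weighted estimates are proved in \S\ref{sec-interp} and applied to $N$ in \S\ref{sec-N}. In \S\ref{sec-ex} we construct the solution and prove Theorems~\ref{th-ex} and~\ref{th-vel}.

\section{Weighted interpolation estimates}\label{sec-interp}

We begin with four elementary facts.

\smallskip\noindent\emph{Taylor's formula.}
On $I=[x,x+\ell]$, a function $f\in W^{2,1}(I)$ differs from its tangent line at $x$ by at most $\ell\int_I|f''|$. Since all norms on the space of affine functions are equivalent,
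\begin{equation}\label{taylor}
|f(x)|+\ell|f'(x)|\lesssim\ell^{-1}\int_I|f|+\ell\int_I|f''|.
\end{equation}
We always take $\ell:=x^{2\sigma}$, for which $\omega(x)=\ell^{\frac52-\frac1p}$.

\smallskip\noindent\emph{Scaling.}
Replacing $v$ by $\mu v(\lambda\,\cdot)$ with $\mu,\lambda>0$ replaces $w$ by $\mu^\alpha\lambda^{\alpha-2}w(\lambda\,\cdot)$. It multiplies
\begin{equation}\label{scaling}
A,\quad B,\quad D,\quad [v]_{j,s},\quad c\qquad\text{by}\qquad
\mu^2\lambda^{-1},\quad\mu^p\lambda^{\alpha-1},\quad\mu^{2\alpha}\lambda^{2\alpha-1},\quad\mu\lambda^{-s},\quad\mu\lambda^\gamma,
\end{equation}
respectively. The exponent matrices of the pairs $(A,B)$ and $(B,D)$ both have determinant $3\alpha-1\ne0$. Either pair, if positive, can thus be normalized to $(1,1)$.

\smallskip\noindent\emph{Intermediate weights.}
If $s_-\le s\le s_+$, then
\begin{equation}\label{between}
[v]_{j,s}\le\max\big\{[v]_{j,s_-},[v]_{j,s_+}\big\}.
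\end{equation}

\smallskip\noindent\emph{Monotonicity.}
Among intervals of a given length, the one centered at $0$ minimizes the integral of $g'(z)=\alpha|z|^{\alpha-1}$. Hence
\begin{equation}\label{mono}
g(z_1)-g(z_2)\ge2^{1-\alpha}(z_1-z_2)^\alpha\qquad\text{for } z_1\ge z_2.
\end{equation}

\subsection{Estimates in $U_\alpha$}

\begin{lemma}\label{lem-U}
For $v\in U_\alpha$, $j\in\{0,1\}$, and $-\rho\le s\le s_j$,
\begin{equation}\label{est-U}
[v]_{j,s}\lesssim A^{\frac{\alpha-1+ps}{3\alpha-1}}B^{\frac{1-2s}{3\alpha-1}}.
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\int_x^\infty|v''|\lesssim B^{1/p}x^{-2/p}$. So $v'$ has a limit at infinity, which is zero because $v\in L^2$. Integrating first from infinity and then from zero, we find
\begin{equation}\label{basic}
|v'|\lesssim B^{\frac1p}x^{\rho-1}\qquad\text{and}\qquad|v|\lesssim B^{\frac1p}x^{\rho}.
\end{equation}
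This is the case $s=-\rho$. It also shows that $B>0$ unless $v=0$.

By \eqref{scaling}, both sides of \eqref{est-U} scale alike, so we may assume $A=B=1$. H\"older's inequality then yields
\[
\int_I|v|\le\ell^{\frac12}\qquad\text{and}\qquad\int_I|v''|\le\omega(x)^{-1}\ell^{1-\frac1p}=\ell^{-\frac32}.
\]
By \eqref{taylor}, $|v(x)|+\ell|v'(x)|\lesssim\ell^{-1/2}$, that is, $|\partial_x^jv|\lesssim x^{-(2j+1)\sigma}$. This is the case $s=s_j$, and \eqref{between} gives the others.
\end{proof}

\begin{lemma}\label{lem-ibp}
Let $v\in U_\alpha$, and let $f\in H^2_{\mathrm{loc}}(0,\infty)$ satisfy $f''\in L^2$ and $f/\omega\in L^{p/\alpha}$. Then
\[
\int_0^\infty f''v\,\d x=\int_0^\infty fv''\,\d x.
\]
In particular, $B^2\le AD$ for $v\in V_\alpha$.
\end{lemma}

\begin{proof}
Take smooth cut-offs $\eta_k$ that equal $1$ on $[\frac2k,k]$, vanish outside $[\frac1k,2k]$, and satisfy $|\partial_x^j\eta_k|\lesssim x^{-j}$ for $j\le2$. Then
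\[
\int_0^\infty\eta_k\,(f''v-fv'')\,\d x=\int_{J_k}f\,(2\eta_k'v'+\eta_k''v)\,\d x,\qquad J_k:=[\tfrac1k,\tfrac2k]\cup[k,2k].
\]
By \eqref{basic}, $\omega\,|2\eta_k'v'+\eta_k''v|\lesssim B^{1/p}x^{-1/p}$, and the norm of $x^{-1/p}$ in $L^p(J_k)$ is bounded in $k$. The right-hand side is thus at most a multiple of $B^{1/p}\|f/\omega\|_{L^{p/\alpha}(J_k)}$, which tends to zero. On the left we use dominated convergence. For the last claim, take $f=w$ and use \eqref{B-dual} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Asymptotics and estimates in $V_\alpha$}
By the last two lemmas, a nonzero $v\in V_\alpha$ has $B,D>0$, so that it can be rescaled to $B=D=1$.

\begin{lemma}\label{lem-point}
Let $v\in V_\alpha$ with $B=D=1$. Then, for $x>0$ and $j\in\{0,1,2\}$,
\begin{gather}
|w|\lesssim\min\{x,x^{3\sigma}\},\qquad|w'|\lesssim1+x^{\frac12},\qquad|c|\lesssim1,\label{point-w}\\
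|v''|\lesssim x^{-5\sigma},\qquad|\partial_x^jv|\lesssim x^{\gamma-j},\qquad|\partial_x^j(v-cx^\gamma)|\lesssim x^{1-\frac1{2\alpha}-j}.\label{point-v}
\end{gather}
\end{lemma}

\begin{proof}
For $x\ge1$ we have $\ell\le x$, and H\"older's inequality and \eqref{B-dual} give
\[
\int_I|w|\le\omega(2x)\,\ell^{\frac1p}\lesssim\ell^{\frac52}\qquad\text{and}\qquad\int_I|w''|\le\ell^{\frac12}.
\]
By \eqref{taylor}, $|w|\lesssim x^{3\sigma}$ on $[1,\infty)$ and $|w'(1)|\lesssim1$. Put $a:=w'(0)$. We have $w(0)=0$, because $w/\omega$ belongs to $L^{p/\alpha}(0,1)$ and $1/\omega$ does not. Therefore $D=1$ implies
\[
|w'-a|\le x^{\frac12}\qquad\text{and}\qquad|w-ax|\le x^{\frac32}\qquad\text{for all } x>0.
\]
In particular $|a|\lesssim1$, and \eqref{point-w} follows since $3\sigma<1$.

By the definitions of $w$ and $c$,
\[
g(v'')=x^{-\alpha-2}w\qquad\text{and}\qquad g\big((cx^\gamma)''\big)=x^{-\alpha-2}ax.
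\]
As $\alpha+2-3\sigma=5\alpha\sigma$, the bound on $w$ gives $|v''|\lesssim\min\{x^{\gamma-2},x^{-5\sigma}\}$. Moreover, \eqref{mono} gives
\[
|(v-cx^\gamma)''|\lesssim\big(x^{-\alpha-2}|w-ax|\big)^{\frac1\alpha}\le x^{-1-\frac1{2\alpha}}.
\]
This proves \eqref{point-v} for $j=2$. The cases $j=1$ and $j=0$ follow by integrating from infinity and then from zero, as in \eqref{basic}.
\end{proof}

\begin{lemma}\label{lem-V}
For $v\in V_\alpha$, $j\in\{0,1,2\}$, and $-1+\frac1{2\alpha}\le s\le\min\{-\rho,s_j\}$,
\begin{equation}\label{est-V}
[v-\delta_scx^\gamma]_{j,s}\lesssim B^{\frac{2\alpha-1+2\alpha s}{3\alpha-1}}D^{\frac{1-\alpha-ps}{3\alpha-1}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume $B=D=1$. Lemma~\ref{lem-point} bounds $[v-cx^\gamma]_{j,s}$ at $s=-1+\frac1{2\alpha}$ and at $s=-\gamma$. Together with \eqref{basic}, it also bounds $[v]_{j,s}$ at $s=-\gamma$ and at $s=\min\{-\rho,s_j\}$. Now apply \eqref{between}.
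\end{proof}

\section{Higher-order nonlinear estimate}\label{sec-N}

\begin{proposition}\label{prop-N}
There is $\eps\in(0,1]$, depending only on $\alpha$, such that every $v\in U_\alpha$ with $E(v)\le\eps$ satisfies $|v|\le\frac12$ and, if $v\in V_\alpha$,
\begin{equation}\label{est-N}
\|N(v)\|_2^2\le\tfrac12D(v).
\end{equation}
\end{proposition}

\begin{proof}
Put $M:=A^{\frac{\alpha-1}{3\alpha-1}}B^{\frac1{3\alpha-1}}\le E^{\frac{\alpha}{3\alpha-1}}$. Lemma~\ref{lem-U} gives $\|v\|_\infty\lesssim M$, so $|v|\le\frac12$ for small $\eps$. For $v\in V_\alpha$, the product rule then yields
\[
|N(v)|\lesssim|vw''|+|v''w|+|v'w'|+|(v')^2w|.
\]
It is therefore enough to show that all $v\in V_\alpha$, small or not, satisfy
\begin{equation}\label{products}
\|v''w\|_2+\|v'w'\|_2\lesssim MD^{\frac12}\qquad\text{and}\qquad\|(v')^2w\|_2\lesssim M^2D^{\frac12}.
\end{equation}
Indeed, $\|N(v)\|_2\lesssim(M+M^2)D^{1/2}$ then follows, and we decrease $\eps$ once more.

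Under \eqref{scaling}, $M$ is multiplied by $\mu$ and \eqref{products} is invariant, so we may assume $B=D=1$. Then $A\ge1$ by Lemma~\ref{lem-ibp}, and hence $M\ge1$. Since $s_1<0$, Lemma~\ref{lem-U} gives $[v]_{1,s_1}\lesssim M$. Combining this with Lemma~\ref{lem-point}, we have
\begin{align*}
|v'|&\lesssim x^{-\frac1\alpha},&|v''|&\lesssim x^{-1-\frac1\alpha},&|w|&\lesssim x,&|w'|&\lesssim1&&\text{on }(0,1],\\
|v'|&\lesssim Mx^{-3\sigma},&|v''|&\lesssim x^{-5\sigma},&|w|&\lesssim x^{3\sigma},&|w'|&\lesssim x^{\frac12}&&\text{on }[1,\infty).
\end{align*}
In particular, $|v''w|\lesssim1$ on $[1,\infty)$, while $\int_0^\infty|v''w|\,\d x=B=1$. Using $\alpha>2$ and $6\sigma>1$, we obtain
\begin{align*}
\|v''w\|_2^2&\lesssim\int_0^1x^{-\frac2\alpha}\,\d x+\int_1^\infty|v''w|\,\d x\lesssim1,\\
\|(v')^2w\|_2^2&\lesssim\int_0^1x^{2-\frac4\alpha}\,\d x+M^4\int_1^\infty x^{-6\sigma}\,\d x\lesssim M^4.
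\end{align*}
For the remaining product, we integrate \eqref{key}, with $v$ in place of $u$, over $[r,R]\subset(0,\infty)$. Young's inequality gives
\[
\frac12\int_r^R(v'w')^2\,\d x\le\Big[(v')^2ww'\Big]_r^R+\|(v')^2w\|_2\|w''\|_2+2\|v''w\|_2^2.
\]
The boundary terms are $O(r^{1-2/\alpha})$ and $O(R^{1/2-3\sigma})$, so they vanish as $r\downarrow0$ and $R\to\infty$. Thus $\|v'w'\|_2^2\lesssim M^2$, which completes \eqref{products}.
\end{proof}

\section{Existence of strong solutions using a fixed-point argument}\label{sec-ex}

We use the following classical result on convex gradient flows, in which $\partial\psi$ denotes the subdifferential.

\begin{theorem}[{\cite[Th\'eor\`emes~3.4 and~3.6, Lemme~3.3]{Br}}]\label{th-brezis}
Let $H$ be a real Hilbert space, and let $\psi\colon H\to[0,\infty]$ be convex and lower semicontinuous. Given $u_0$ with $\psi(u_0)<\infty$ and $f\in L^2(0,1;H)$, there is exactly one $u\in H^1(0,1;H)$ with $u(0)=u_0$ and $\xi:=f-\partial_tu\in\partial\psi(u)$ for almost every $t$. The function $\psi(u)$ is absolutely continuous on $[0,1]$, with derivative $(\xi,\partial_tu)_H$.
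\end{theorem}

We take $H:=L^2(0,\infty)$, and $\psi:=B/p$ on $U_\alpha$ and $\psi:=\infty$ elsewhere.

\begin{lemma}\label{lem-psi}
The functional $\psi$ is convex and lower semicontinuous. Its subdifferential at $v$ is $\{w''\}$ if $v\in V_\alpha$, and is empty otherwise.
\end{lemma}

\begin{proof}
Convexity is clear. Suppose $v_n\in U_\alpha$, $v_n\rightharpoonup v$ in $L^2$, and $B(v_n)$ is bounded. Then $\omega v_n''\rightharpoonup\omega v''$ in $L^p$, so $B(v)\le\liminf B(v_n)$. The bound $|v_n|\le Cx^\rho$ from \eqref{basic} passes to the limit, so $v\in U_\alpha$.

Let $\xi\in\partial\psi(v)$. Differentiating $\psi$ at $v$ in a direction $\phi\in C_c^\infty((0,\infty))$ gives $\int\xi\phi\,\d x=\int w\phi''\,\d x$. Thus $w''=\xi$ and $v\in V_\alpha$. Conversely, for $v\in V_\alpha$ and $z\in U_\alpha$, convexity and Lemma~\ref{lem-ibp} give
\[
\psi(z)-\psi(v)\ge\int_0^\infty w\,(z-v)''\,\d x=\int_0^\infty w''\,(z-v)\,\d x.\qedhere
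\]
\end{proof}

Fix $u_0\in U_\alpha$ and let $Q:=(0,1)\times(0,\infty)$. For every $f\in L^2(Q)$ there is now a unique $u=:Sf\in H^1(0,1;H)$ such that $u(0)=u_0$, $u(t)\in V_\alpha$ for almost every $t$, and $\partial_tu+w''=f$. Squaring this equation and using the chain rule of Theorem~\ref{th-brezis}, we get
\begin{equation}\label{identity}
\frac2p\,\frac{\d}{\d t}B(u)+\|\partial_tu\|_2^2+D(u)=\|f\|_2^2.
\end{equation}
Moreover, $u\in C^0([0,1];U_\alpha)$. Indeed, $u$ is continuous in $L^2$ and $B(u)$ is continuous. Hence $t\mapsto\omega u''(t)$ is weakly continuous in $L^p$ and has continuous norm, and $L^p$ is uniformly convex.

\begin{proposition}[Existence for unit time]\label{prop-local}
Let $\eps$ be as in Proposition~\ref{prop-N}, and suppose $E_0=E(u_0)\le\eps/(p+6)$. Then there is $f\in L^2(Q)$ such that $u=Sf$ satisfies $f=N(u)$ and $E(u(t))\le\eps$ for $0\le t\le1$.
\end{proposition}

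\begin{proof}
Let $K:=\{f\in L^2(Q):\|f\|_{L^2(Q)}^2\le E_0\}$. This set is convex, and it is compact and metrizable in the weak topology. By the Schauder--Tychonoff theorem \cite{Ty}, a continuous self-map of a nonempty compact convex set in a locally convex space has a fixed point. So it suffices to show that $f\mapsto N(Sf)$ maps $K$ into itself and is weakly sequentially continuous.

\medskip\noindent\textbf{Step 1. Invariance of $K$.}
For $f\in K$ and $u=Sf$, integrating \eqref{identity} gives
\begin{equation}\label{local-bound}
\frac2pB(u(t))+\int_0^t\big(\|\partial_tu\|_2^2+D(u)\big)\,\d\tau\le2E_0\qquad\text{for } 0\le t\le1.
\end{equation}
Hence $B(u(t))\le pE_0$ and $A(u(t))\le2A(u_0)+2\|\partial_tu\|_{L^2(Q)}^2\le6E_0$, so that $E(u(t))\le\eps$. By \eqref{est-N} and \eqref{local-bound},
\[
\|N(u)\|_{L^2(Q)}^2\le\frac12\int_0^1D(u)\,\d t\le E_0.
\]

\medskip\noindent\textbf{Step 2. Compactness.}
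Let $f_n\rightharpoonup f$ in $K$, and let $w_n$ and $W_n$ be associated with $u_n:=Sf_n$ by \eqref{def-w}. By Step~1, $u_n$ is bounded in $H^1(0,1;H)\subset C^{1/2}([0,1];H)$ and in $C^0([0,1];U_\alpha)$. Lemma~\ref{lem-U} with $j=s=0$, applied to $u_n(t)-u_n(\tau)$, gives equicontinuity in $t$, uniformly in $x$. The first bound in \eqref{basic} gives equicontinuity in $x$, uniformly in $t$. Along a subsequence, therefore, $u_n\to u$ locally uniformly in $[0,1]\times[0,\infty)$ and weakly in $H^1(0,1;H)$. We have $u(0)=u_0$ and $|u|\le\frac12$, and $u(t)\in U_\alpha$ for all $t$ by the proof of Lemma~\ref{lem-psi}.

Let $J\subset(0,\infty)$ be a compact interval. By \eqref{B-dual} and \eqref{local-bound}, $w_n$ is bounded in $L^\infty(0,1;L^1(J))$ and $w_n''$ is bounded in $L^2(Q)$. So $w_n$ is bounded in $L^2(0,1;H^2(J))$. For $0\le\eta\in C_c^\infty((0,\infty))$, it follows from \eqref{mono} that
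\begin{align*}
\iint_Q\eta\,x^{\alpha+2}|u_n''-u_m''|^p
&\lesssim\iint_Q\eta\,(w_n-w_m)(u_n-u_m)''\\
&=\iint_Q\big(\eta\,(w_n-w_m)\big)''\,(u_n-u_m)\longrightarrow0
\end{align*}
as $n,m\to\infty$. Thus $u_n''\to u''$ strongly in $L^p((0,1)\times J)$ for every $J$. Consequently $w_n\to w$ and $W_n\to W$ in $L^1((0,1)\times J)$, where $w$ and $W$ are associated with $u$.

\medskip\noindent\textbf{Step 3. Passage to the limit.}
The sequences $w_n''$ and $W_n''=(1+u_n)^{-3/2}(w_n''-N(u_n))$ are bounded in $L^2(Q)$. By Step~2, they converge weakly to $w''$ and $W''$. Hence $u(t)\in V_\alpha$ for almost every $t$ and $\partial_tu+w''=f$, which means $u=Sf$. Since $(1+u_n)^{3/2}$ converges pointwise and boundedly,
\[
N(u_n)=w_n''-(1+u_n)^{\frac32}W_n''\rightharpoonup N(u)=N(Sf)\qquad\text{in } L^2(Q).
\]
The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

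\begin{proof}[Proof of Theorem~\ref{th-ex}]
Put $\eps_0:=\eps/(8(p+6))$.

\medskip\noindent\textbf{Step 1. Two Lyapunov functionals.}
Let $u$ be a solution on $[0,n]$ obtained from $n$ successive applications of Proposition~\ref{prop-local}. Then $E(u)\le\eps$ and $|u|\le\frac12$. By \eqref{identity} with $f=N(u)$ and by \eqref{est-N},
\begin{equation}\label{lyap-B}
\frac2p\,\frac{\d}{\d t}B(u)+\|\partial_tu\|_2^2+\frac12D(u)\le0.
\end{equation}
Next, let $\Phi(z):=\int_0^zy(1+y)^{-3/2}\,\d y$, so that $\frac14z^2\le\Phi(z)\le2z^2$ for $|z|\le\frac12$. As $u\in H^1(0,n;H)$, the function $\int_0^\infty\Phi(u)\,\d x$ is absolutely continuous in time. For almost every $t$, equation \eqref{eq-W} shows that $W''\in L^2$, and \eqref{B-dual} shows that $W/\omega\in L^{p/\alpha}$. Lemma~\ref{lem-ibp} thus gives
\begin{equation}\label{lyap-Phi}
\frac{\d}{\d t}\int_0^\infty\Phi(u)\,\d x=-\int_0^\infty W''u\,\d x=-\int_0^\infty Wu''\,\d x\le-2^{-\frac\alpha2}B(u).
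\end{equation}

\medskip\noindent\textbf{Step 2. Global existence.}
By \eqref{lyap-B} and \eqref{lyap-Phi}, $B(u(t))\le B(u_0)$ and $A(u(t))\le8A(u_0)$ on $[0,n]$. Therefore $E(u(n))\le8E_0\le\eps/(p+6)$, and Proposition~\ref{prop-local} applies again at time $n$. Induction yields a solution $u\in C^0([0,\infty);U_\alpha)$. Integrating \eqref{lyap-B} and \eqref{lyap-Phi} gives \eqref{apriori}. The bound on $\partial_tu$ in \eqref{apriori} implies $\|u(t)-u(\tau)\|_2\lesssim E_0^{1/2}|t-\tau|^{1/2}$.

\medskip\noindent\textbf{Step 3. Weighted bounds.}
The exponents in \eqref{est-U} are nonnegative and add up to $\frac{\alpha+(\alpha-1)s}{3\alpha-1}$, so \eqref{embed-U} follows from $A,B\lesssim E_0$. In \eqref{est-V}, the exponent of $B$ is nonnegative, and that of $D$ is positive when $s<-\rho$. Since $B\le1$, the integrand in \eqref{embed-V} is $\lesssim D(u)$. Now \eqref{embed-V} follows from \eqref{apriori}.

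\medskip\noindent\textbf{Step 4. Decay.}
The function $B(u)$ is nonincreasing and integrable in time. Hence
\[
tB(u(t))\le2\int_{t/2}^tB(u)\,\d\tau\to0\qquad\text{as } t\to\infty.
\]
Inserting this and $A\le1$ into \eqref{est-U}, where $1-2s>0$, completes \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-vel}]
For almost every $t$ we have $u(t)\in V_\alpha$, so $w\in C^1([0,\infty))$ and $w(0)=0$. Hence $V=\frac12(1+u)^{\alpha/2}\,w/x$ is continuous on $[0,\infty)$. Since $|w|/x=(x^{2-\gamma}|u''|)^\alpha$, Lemma~\ref{lem-V} with $j=2$ and $s=-\gamma$ yields
\[
\sup_{x\ge0}|V|^2\lesssim B^{\frac{2\alpha}{3\alpha-1}}D^{\frac{2\alpha-2}{3\alpha-1}}\le B^{\frac{\alpha+1}{3\alpha-1}}D^{\frac{2\alpha-2}{3\alpha-1}}\le B+D.
\]
Here we used $B\le1$ and Young's inequality. Integrating in time and applying \eqref{apriori} proves the claim.
\end{proof}

\end{document}
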